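\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Capm}{\mathrm{Cap}_m}
\newcommand{\e}{\varepsilon}

\title[The H\"older subsolution theorem: a short proof]{A short proof of the H\"older continuous subsolution theorem for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\Subset\C^n$ be a strongly $m$-pseudoconvex domain. Let $\mu$ be a measure dominated by the $m$-Hessian measure of an $\alpha$-H\"older continuous $m$-subharmonic function which vanishes on $\partial\Omega$. Benali and Zeriahi proved, for finite mass, that the equation $(dd^cu)^m\wedge\beta^{n-m}=\mu$ with H\"older continuous boundary data has a H\"older continuous solution. Ko\l odziej and Nguyen removed the mass condition. We derive these results from one inequality for sublevel sets, obtained by applying the comparison principle twice. For boundary data of class $\Cc^{2\alpha}$ the proof gives every H\"older exponent below $\alpha/(mn+1)$, whereas the exponent of Benali and Zeriahi contains the factor $(\alpha/2)^m$.
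\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex $m$-Hessian equations form a scale of elliptic equations which starts with the Poisson equation ($m=1$) and ends with the complex Monge-Amp\`ere equation ($m=n$). This note is about the regularity of their weak solutions when the right hand side is a measure, possibly a singular one.

\subsection{Statement of the problem}

Fix integers $1\le m\le n$ and a bounded strongly $m$-pseudoconvex domain $\Omega\subset\C^n$. Put $\beta:=dd^c|z|^2$, and write $\sigma_m(u):=(dd^cu)^m\wedge\beta^{n-m}$ for the Hessian measure of a bounded $m$-subharmonic function $u$. Definitions are recalled in Section 2.

\smallskip
{\it The Dirichlet problem.} Given a positive Borel measure $\mu$ on $\Omega$ and $g\in\Cc^0(\partial\Omega)$, find $u\in\SH_m(\Omega)\cap L^\infty(\Omega)$ such that
\begin{equation}\label{eq:Dir}
\sigma_m(u)=\mu\ \text{ on }\Omega,\qquad \lim_{z\to\zeta}u(z)=g(\zeta)\ \text{ for all }\zeta\in\partial\Omega.
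\end{equation}

{\it The H\"older continuous subsolution problem.} Suppose that $\mu\le\sigma_m(\varphi)$, where
\begin{equation}\label{eq:phi}
\varphi\in\SH_m(\Omega)\cap\Cc^\alpha(\overline\Omega),\qquad 0<\alpha\le1,\qquad \varphi|_{\partial\Omega}=0.
\end{equation}
If $g$ is H\"older continuous, does \eqref{eq:Dir} have a H\"older continuous solution, and with which exponent?

\subsection{Known results}

Weak solutions were introduced by B\l ocki \cite{Bl05}. Dinew and Ko\l odziej \cite{DK14} found continuous solutions for densities in $L^p$, $p>n/m$, and the H\"older continuity of these was studied in \cite{N14,Ch16}. A bounded subsolution yields a bounded solution, by Ko\l odziej \cite{Kol95} for $m=n$ and N.~C.~Nguyen \cite{N13} in general.

The H\"older problem was posed for $m=n$ in \cite{DGZ16} and solved in that case by Nguyen \cite{N18,N20}. For general $m$ it was solved by Ko\l odziej and Nguyen \cite{KN20} when $\mu$ has compact support, and by Benali and Zeriahi \cite{BZ20} under a finite mass assumption. Charabati and Zeriahi \cite{CZ20} treated more general moduli of continuity. Finally Ko\l odziej and Nguyen \cite{KN24} allowed infinite mass, with a smaller exponent. Their proof avoids the envelopes and viscosity solutions of \cite{BZ20}, and it is the simplest earlier proof known to us.

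The proofs in \cite{BZ20} and \cite{KN24} both have four stages.
\begin{enumerate}
\item The measure $\sigma_m(\varphi)$ is dominated by a power of the capacity, with separate arguments near the boundary and away from it.
\item From this, $\sup(v-u)$ is bounded by a power of $\|(v-u)_+\|_{L^1(\mu)}$.
\item That norm is bounded by a power of the Lebesgue $L^1$ norm. This is an induction over the measures $(dd^c\varphi)^k\wedge\beta^{n-k}$, in the manner of \cite{DDG14,DN14}. Each step needs an integration by parts and a bound for mixed masses, and multiplies the exponent by $\alpha/2$ or less.
\item The result is applied to a regularization of $u$, and a further lemma passes from mean values to the modulus of continuity.
\end{enumerate}
The same induction, with the exponent $(\alpha/2)^m$, is used on compact K\"ahler manifolds in the recent paper \cite{DiKh26}.

\subsection{Main results}

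We prove the two main theorems of \cite{BZ20} in the following form. When $m=n$, the quotient $m/(n-m)$ stands for $+\infty$.

\begin{thmA}
Let $\varphi$ satisfy \eqref{eq:phi} and let $0<r<m/(n-m)$. There is $A>0$ such that for all compact sets $K\subset\Omega$,
\[
\int_K\sigma_m(\varphi)\le A\,\Capm(K,\Omega)^{1+\epsilon},\qquad \epsilon:=\frac{\alpha r}{(2-\alpha)m+\alpha}.
\]
\end{thmA}

This is \cite[Theorem A]{BZ20}, with the same $\epsilon$ and without its second term. In the next statement, $\Cc^{2\alpha}$ means $\Cc^{0,2\alpha}$ if $2\alpha\le1$ and $\Cc^{1,2\alpha-1}$ otherwise.

\begin{thmB}
Let $\varphi$ satisfy \eqref{eq:phi}, and let $\mu\le\sigma_m(\varphi)$ be a positive Borel measure, of finite or infinite mass. For every H\"older continuous $g$, the problem \eqref{eq:Dir} has a unique solution $u$, and $u$ is H\"older continuous on $\overline\Omega$. If $g\in\Cc^{2\alpha}(\partial\Omega)$, then $u\in\Cc^{\alpha'}(\overline\Omega)$ whenever
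\[
0<\alpha'<\alpha_*:=\frac{2\alpha}{n\,[(2-\alpha)m+\alpha]+2}.
\]
\end{thmB}

Note that $\alpha_*\ge\alpha/(mn+1)$. Let us check that Theorem B contains both exponents of \cite[Theorem B]{BZ20}, in its corrected form. The thresholds there are $2\gamma(\alpha/2)^m$ for $g\in\Cc^{1,1}$ and $(\gamma/m)(\alpha/2)^m$ for $g\in\Cc^{2\alpha}$, where
\[
\frac1\gamma=m+1+(n-m)\frac{(2-\alpha)m+\alpha}{m\alpha}\ge n+1.
\]
By Bernoulli's inequality,
\[
\frac2{\alpha_*}=n\Big[1+m\Big(\frac2\alpha-1\Big)\Big]+\frac2\alpha\le(n+1)\Big(\frac2\alpha\Big)^m.
\]
Hence $\alpha_*\ge2\gamma(\alpha/2)^m$, which is the larger of the two thresholds. For instance, if $m=n$ and $\alpha=1$, then $2^{1-n}/(n+1)$ is replaced by $2/(n^2+n+2)$.

\smallskip
{\it Idea of the proofs.} Both theorems follow from the inequality
\begin{equation}\label{eq:idea}
\int_{\{u<v-2\}}\sigma_m(\varphi)\le C\,\mathrm{vol}\big(\{u<v-1\}\big)^{\tau}\int_{\{u<v\}}\sigma_m(u).
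\end{equation}
It holds for all bounded $m$-subharmonic $u,v$ with $\{u<v\}$ relatively compact, and $C,\tau>0$ do not depend on $u,v$. Theorem A is the case where $u$ is a multiple of an equilibrium potential.

If $\sigma_m(u)\le\sigma_m(\varphi)$, then \eqref{eq:idea} has the same measure on both sides, so it can be iterated. This bounds $\sup(v-u)$ directly in terms of the volume of $\{u<v\}$, and replaces stages (1)--(3). We then take for $v$ a translate of $u$, so that no passage from mean values is needed. Theorem A is not used in the proof of Theorem B.

To prove \eqref{eq:idea} we compare $\varphi$ with a smoothing of $\varphi$ plus a small multiple of $u$. For an equilibrium potential $u$, this comparison is due to Ko\l odziej and Nguyen \cite{KN20}, and it is also the core of stage (1) in \cite{BZ20,KN24}. What is new is to make it for an arbitrary pair $u,v$, to control all mixed terms at once by $\sigma_m(u)$, and to keep the volume in the estimate instead of trading it for capacity.

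\section{Preliminary results}

This section lists the results that we quote. All of them are used in \cite{BZ20} as well, and none concerns H\"older continuity.

\subsection{Hessian potentials}

A real $(1,1)$-form $\omega$ with constant coefficients is $m$-positive if $\omega^k\wedge\beta^{n-k}\ge0$ for $1\le k\le m$. A subharmonic function $u$ on an open set $D$ belongs to $\SH_m(D)$ if
\[
dd^cu\wedge\omega_1\wedge\dots\wedge\omega_{m-1}\wedge\beta^{n-m}\ge0
\]
for all $m$-positive $\omega_1,\dots,\omega_{m-1}$. This property is local and holds for plurisubharmonic functions. It is preserved by positive linear combinations, maxima, translations and convolution with positive kernels \cite{Bl05}.

Strong $m$-pseudoconvexity means that $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly $m$-subharmonic on a neighbourhood $\Omega'$ of $\overline\Omega$ and $\nabla\rho\ne0$ on $\partial\Omega$. Put
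\[
d_\Omega(z):=\mathrm{dist}(z,\partial\Omega),\qquad \Omega_\delta:=\{z\in\Omega\,;\,d_\Omega(z)>\delta\}.
\]
After shrinking $\Omega'$ and multiplying $\rho$ by a constant, we have
\begin{equation}\label{eq:rho}
\rho-|z|^2\in\SH_m(\Omega'),\qquad d_\Omega\le-\rho\le Cd_\Omega\ \text{ on }\Omega.
\end{equation}
We use $\lambda:=\beta^n$ as volume measure. We fix a smooth radial kernel $\chi\ge0$ of integral $1$, supported in the unit ball, and put $\chi_\delta:=\delta^{-2n}\chi(\cdot/\delta)$.

\subsection{Complex Hessian operators}

The following facts can be found in \cite{Bl05,Lu12,N13}. For bounded $u_1,\dots,u_m\in\SH_m(D)$, the product $dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$ is a positive Radon measure. It is symmetric, multilinear, and continuous under uniform convergence. The binomial formula therefore gives
\begin{equation}\label{eq:binom}
\sigma_m(w)\le\sigma_m(w+\e u)\le\sigma_m(w)+\e\,\sigma_m(w+u),\qquad 0\le\e\le1,
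\end{equation}
for bounded $u,w\in\SH_m(D)$. In particular $\sigma_m(\rho)\ge\lambda$.

\begin{proposition}[Comparison principle]\label{prop:CP}
Let $D\subset\C^n$ be a bounded open set and let $u,v\in\SH_m(D)\cap L^\infty(D)$ satisfy $\liminf_{z\to\partial D}(u-v)\ge0$. Then
\[
\int_{\{u<v\}}\sigma_m(v)\le\int_{\{u<v\}}\sigma_m(u).
\]
If moreover $\sigma_m(u)\le\sigma_m(v)$, then $v\le u$.
\end{proposition}

The boundary condition holds in particular when $\{u<v\}\Subset D$.

\subsection{The bounded subsolution theorem}

\begin{theorem}[\cite{Kol95}, \cite{N13}]\label{thm:bounded}
Let $\mu$ be a finite positive Borel measure on $\Omega$. Suppose that $\mu\le\sigma_m(\psi)$ for some bounded $\psi\in\SH_m(\Omega)$ with boundary values $0$. Then \eqref{eq:Dir} has a solution for every $g\in\Cc^0(\partial\Omega)$.
\end{theorem}

\subsection{Capacity and volume}

The capacity of a Borel set $E\subset\Omega$ is
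\[
\Capm(E,\Omega):=\sup\Big\{\int_E\sigma_m(w)\,;\,w\in\SH_m(\Omega),\ -1\le w\le0\Big\}.
\]
For $0<r<m/(n-m)$ there is $C=C(r,m,\Omega)$ such that
\begin{equation}\label{eq:DK}
\lambda(E)\le C\,\Capm(E,\Omega)^{1+r}.
\end{equation}
This is \cite[Proposition 2.1]{DK14}; for $m=n$ it goes back to \cite{Kol96}. It extends from compact sets to Borel sets by the inner regularity of $\lambda$.

The last fact is needed for Theorem A only \cite{Lu12}. A compact set $K\subset\Omega$ has an equilibrium potential $u_K^*\in\SH_m(\Omega)$. This function takes values in $[-1,0]$, tends to $0$ at $\partial\Omega$, equals $-1$ on $K$ outside a set of zero capacity, and satisfies $\int_\Omega\sigma_m(u_K^*)=\Capm(K,\Omega)$.

\section{Hessian measures of sublevel sets}

From now on $\varphi$ satisfies \eqref{eq:phi}, so that $\varphi\le0$, and we put
\[
\nu:=\sigma_m(\varphi),\qquad q:=\frac{m(2-\alpha)}{\alpha}.
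\]
Constants denoted by $C$, $C_0$, $C_1$ depend only on $\Omega$, $m$, $\varphi$, the exponents in the statement at hand and, in Section 4.2, on $g$.

\subsection{Smoothing the subsolution}

We extend $\varphi$ across the boundary by gluing it to a multiple of $\rho$, as in \cite{N20,KN24}. With the multiple chosen below, the estimates hold up to the boundary without loss.

\begin{lemma}\label{lem:smooth}
For $0<\e\le1$ there is a smooth $\varphi_\e\in\SH_m(\Omega)$ with
\[
\varphi\le\varphi_\e\le\varphi+\e,\qquad \sigma_m(\varphi_\e)\le C\e^{-q}\lambda.
\]
\end{lemma}

\begin{proof}
Let $L>0$ be a H\"older constant for $\varphi$. It remains one when $\varphi$ is extended by $0$ to $\C^n$. For small $\delta>0$ define on $\Omega'$
\[
\Phi:=\max\{\varphi-L\delta^\alpha,\ L\delta^{\alpha-1}\rho\}.
\]
The second entry is the larger one on a neighbourhood of $\Omega'\setminus\Omega$, so $\Phi\in\SH_m(\Omega')$. On $\Omega$ we have
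\[
-\varphi\le Ld_\Omega^\alpha\le L\delta^\alpha+L\delta^{\alpha-1}d_\Omega\le L\delta^\alpha-L\delta^{\alpha-1}\rho,
\]
and hence $|\Phi-\varphi|\le L\delta^\alpha$. Both entries, and therefore $\Phi$, oscillate by at most $C\delta^\alpha$ on each ball $B(z,\delta)$ with $z\in\Omega$. Since $D^2\chi_\delta$ has integral $0$, the function $\Phi*\chi_\delta\in\SH_m(\Omega)$ satisfies
\[
|\Phi*\chi_\delta-\varphi|\le C\delta^\alpha,\qquad |D^2(\Phi*\chi_\delta)|\le C\delta^{\alpha-2}.
\]
Take $\delta=c\,\e^{1/\alpha}$ with a small constant $c>0$, and $\varphi_\e:=\Phi*\chi_\delta+\e/2$.
\end{proof}

\subsection{The main inequality}

In the rest of this section $D\subset\Omega$ is open, $u,v\in\SH_m(D)\cap L^\infty(D)$, and
\[
E_t:=\{z\in D\,;\,u(z)<v(z)-t\},\qquad t\ge0.
\]
We assume that $E_0\Subset D$. The constants do not depend on $D$, $u$ or $v$.

\begin{proposition}\label{prop:main}
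Let $0<r<m/(n-m)$, and put
\[
\tau:=\frac{r}{(1+r)(1+q)},\qquad I:=\int_{E_0}\sigma_m(u).
\]
Then
\[
\text{\rm(a)}\quad\lambda(E_1)\le C\,I^{1+r},\qquad\qquad\text{\rm(b)}\quad\nu(E_2)\le C\,\lambda(E_1)^\tau I.
\]
\end{proposition}

\begin{proof}
(a) Let $w\in\SH_m(\Omega)$ with $-1\le w\le0$. The set $F:=\{2u<u+v+w\}$ satisfies $E_1\subset F\subset E_0$. By \eqref{eq:binom} and the comparison principle,
\begin{equation}\label{eq:mixed}
\int_{E_1}\sigma_m(u+w)\le\int_F\sigma_m(u+v+w)\le\int_F\sigma_m(2u)\le2^mI.
\end{equation}
In particular $\Capm(E_1,\Omega)\le2^mI$, and (a) follows from \eqref{eq:DK}.

(b) Let $0<\e\le1$. Since $0\le\varphi_\e-\varphi\le\e$, the set
\[
F':=\{\varphi_\e+\e u<\varphi+\e(v-1)\}
\]
satisfies $E_2\subset F'\subset E_1$. By \eqref{eq:binom} and the comparison principle again,
\begin{align*}
\nu(E_2)\le\int_{F'}\sigma_m(\varphi+\e v)&\le\int_{F'}\sigma_m(\varphi_\e+\e u)\\
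&\le\int_{E_1}\sigma_m(\varphi_\e)+\e\int_{E_1}\sigma_m(\varphi_\e+u).
\end{align*}
Put $M:=1+\|\varphi\|_\infty$ and $w:=(\varphi_\e-1)/M$. Then $-1\le w\le0$ and $\sigma_m(\varphi_\e+u)\le M^m\sigma_m(w+u)$. So Lemma \ref{lem:smooth} and \eqref{eq:mixed} give
\[
\nu(E_2)\le C\e^{-q}\lambda(E_1)+C\e I.
\]
By (a) we have $\lambda(E_1)\le C\lambda(E_1)^{r/(1+r)}I=C\lambda(E_1)^{(1+q)\tau}I$. Now choose $\e=(\lambda(E_1)/\lambda(\Omega))^\tau$, or let $\e\to0$ if $\lambda(E_1)=0$.
\end{proof}

Inequality \eqref{eq:mixed} is the usual capacity estimate for sublevel sets \cite{Kol96,EGZ09}, with $u$ added to both competitors. This addition is what controls the mixed terms in (b).

As a first application, take $D=\Omega$, $u=3\rho/\delta$ and $v=-1$. Then $E_2=\{\rho<-\delta\}\supset\Omega_\delta$, and (b) gives
\begin{equation}\label{eq:mass}
\nu(\Omega_\delta)\le C\delta^{-m},\qquad\delta>0.
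\end{equation}

\subsection{A stability estimate in terms of volume}

The next proof is an iteration of De Giorgi type, a method brought to this subject by Ko\l odziej \cite{Kol96}; see also \cite{EGZ09}.

\begin{corollary}\label{cor:stab}
Assume that $\lambda\le\nu$, and that $\sigma_m(u)\le\nu$ on $D$. If
\[
0<\eta<\theta<\theta_*:=\frac1{n(1+q)},
\]
then
\[
\sup_D(v-u)\le C\,\lambda(E_0)^{\theta-\eta}\,\nu(E_0)^\eta.
\]
\end{corollary}

\begin{proof}
An inequality between two subharmonic functions that holds almost everywhere holds everywhere. So we may assume $\lambda(E_0)>0$.

Since $m\theta(1+q)<m/n$, there is $r<m/(n-m)$ for which $\tau=m\theta$. Proposition \ref{prop:main}(b), applied to $u/s$ and $(v-t)/s$, gives
\begin{equation}\label{eq:step}
s^m\,\nu(E_{t+2s})\le C_1\,\lambda(E_t)^{m\theta}\,\nu(E_t),\qquad s>0,\ t\ge0.
\end{equation}
Put $t_0:=0$ and $t_{j+1}:=t_j+2s_j$, where
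\[
s_j:=(2C_1)^{1/m}\,\lambda(E_0)^{\theta-\eta}\,\big(2^{-j}\nu(E_0)\big)^\eta.
\]
We claim that $\nu(E_{t_j})\le2^{-j}\nu(E_0)$ for all $j$. If this holds for some $j$, then $\lambda(E_{t_j})$ is at most $\lambda(E_0)$ and at most $2^{-j}\nu(E_0)$. Hence $C_1\lambda(E_{t_j})^{m\theta}\le s_j^m/2$, and \eqref{eq:step} gives the claim for $j+1$.

It follows that $\lambda(E_T)=0$ for $T:=2\sum_js_j=C\lambda(E_0)^{\theta-\eta}\nu(E_0)^\eta$. Thus $v\le u+T$ on $D$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem A}

Apply Proposition \ref{prop:main} with $D=\Omega$, $u=4u_K^*$ and $v=-1$. Then $I\le4^m\Capm(K,\Omega)$. The set $E_2=\{u_K^*<-3/4\}$ contains $K$ up to a set of zero capacity, which is $\nu$-negligible because $\varphi$ is bounded. So (a) and (b) give
\[
\nu(K)\le\nu(E_2)\le C\,I^{1+(1+r)\tau},
\]
and $(1+r)\tau=r/(1+q)=\epsilon$. \qed

\subsection{Proof of Theorem B}

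Uniqueness follows from the comparison principle. Since \eqref{eq:phi} remains true when $\alpha$ is decreased, it suffices to treat $g\in\Cc^{2\alpha}(\partial\Omega)$. Replacing $\varphi$ by $\varphi+\rho$, we may assume $\lambda\le\nu$.

In Steps 1--3 we suppose that $\mu$ has finite mass, and $u$ is the bounded solution given by Theorem \ref{thm:bounded}. No constant will depend on $\mu$.

\smallskip
{\it Step 1: barriers.} Extend $g$ to a compactly supported $G\in\Cc^{2\alpha}(\C^n)$ and put $G_t:=G*\chi_t$ for $t>0$. As $\chi$ is radial, Taylor's formula gives
\[
|G_t-G|\le Ct^{2\alpha},\qquad|D^2G_t|\le Ct^{2\alpha-2}.
\]
By \eqref{eq:rho}, both functions $A\rho\pm G_t$ are $m$-subharmonic for $A:=C_1t^{2\alpha-2}$ with $C_1$ large. Therefore
\[
\varphi+A\rho+G_t-Ct^{2\alpha}\ \le\ u\ \le\ G_t-A\rho+Ct^{2\alpha}.
\]
The first inequality is the comparison principle. The second is the maximum principle for the subharmonic function $u+A\rho-G_t$. Choosing $t=d_\Omega(z)^{1/2}$ at the point $z$, we obtain
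\begin{equation}\label{eq:bdry}
|u(z)-G(z)|\le C\,d_\Omega(z)^\alpha,\qquad z\in\Omega.
\end{equation}
Note also that $G\in\Cc^\alpha(\C^n)$.

\smallskip
{\it Step 2: translates of $u$ are close to $u$ in $L^2$.} The $L^2$ norm of the gradient was used for a similar purpose in \cite{GKZ08,N14}. We show that for $h\in\C^n$ with $0<4|h|\le\delta$,
\begin{equation}\label{eq:L2}
\int_{\Omega_\delta}|u(z+h)-u(z)|^2\,d\lambda(z)\le C\,|h|^2\,\delta^{2\alpha-2}.
\end{equation}
Let $x\in\Omega_\delta$, $R:=d_\Omega(x)/4$ and $B:=B(x,R)$. By \eqref{eq:bdry}, the subharmonic function $f:=u-\inf_{3B}u$ satisfies $0\le f\le CR^\alpha$ on $3B$. Integrate the inequality $2|\nabla f|^2\le\Delta(f^2)$ against a cut-off function, after regularizing $f$. This gives Caccioppoli's inequality
\[
\int_{2B}|\nabla u|^2\,d\lambda\le CR^{2\alpha-2}\lambda(B).
\]
Since $|h|\le\delta/4\le R$, it follows that
\[
\int_B|u(z+h)-u(z)|^2\,d\lambda(z)\le|h|^2\int_{2B}|\nabla u|^2\,d\lambda\le C|h|^2\delta^{2\alpha-2}\lambda(B).
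\]
By Vitali's lemma, $\Omega_\delta$ is covered by countably many such balls of total volume at most $5^{2n}\lambda(\Omega)$. Summing over them proves \eqref{eq:L2}.

\smallskip
{\it Step 3: the H\"older estimate.} Fix $0<\alpha'<\alpha_*$ and put $\delta:=|h|^{\alpha'/\alpha}$. Since $\alpha'<\alpha$, we have $4|h|\le\delta\le1$ for all small $h\ne0$. Let $D:=\Omega\cap(\Omega-h)$. By \eqref{eq:bdry} there is $C_0\ge1$ such that
\[
|u(z+h)-u(z)|\le C_0\delta^\alpha\qquad\text{for }z\in D\setminus\Omega_\delta.
\]
So the function $v:=u(\cdot+h)-C_0\delta^\alpha\in\SH_m(D)$ satisfies
\[
E_0=\{u<v\}\subset\Omega_\delta\Subset D.
\]
Chebyshev's inequality with \eqref{eq:L2}, and the bound \eqref{eq:mass}, give
\[
\lambda(E_0)\le C\,(|h|/\delta)^2,\qquad\nu(E_0)\le C\delta^{-m}.
\]
By Corollary \ref{cor:stab},
\[
\sup_D(v-u)\le C|h|^\kappa,\qquad\kappa:=2(\theta-\eta)\Big(1-\frac{\alpha'}\alpha\Big)-m\eta\,\frac{\alpha'}\alpha.
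\]
As $\theta\to\theta_*$ and $\eta\to0$, the number $\kappa$ tends to $2\theta_*(1-\alpha'/\alpha)$. This limit exceeds $\alpha'$, because
\[
\alpha'<\alpha_*=\frac{2\alpha\theta_*}{\alpha+2\theta_*}.
\]
Fix $\theta$ and $\eta$ with $\kappa\ge\alpha'$. Since $\delta^\alpha=|h|^{\alpha'}$, we conclude that
\[
u(z+h)-u(z)\le C|h|^{\alpha'}\qquad\text{whenever }z,\,z+h\in\Omega
\]
and $|h|$ is small. For the remaining $h$ this holds because $|u|\le C$ by \eqref{eq:bdry}. Thus $\|u\|_{\Cc^{\alpha'}(\overline\Omega)}\le C$.

\smallskip
{\it Step 4: infinite mass.} For general $\mu$, let $u_j$ be the solution for the finite measure $\mathbf 1_{\Omega_{1/j}}\mu$. By Step 3, the sequence $(u_j)$ is bounded in $\Cc^{\alpha'}(\overline\Omega)$ for each $\alpha'<\alpha_*$. A subsequence converges uniformly on $\overline\Omega$. Its limit lies in all these spaces, and it solves \eqref{eq:Dir} by the continuity of $\sigma_m$. \qed

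\begin{remark}
As observed in \cite{KN24}, the condition $\varphi|_{\partial\Omega}=0$ only affects the exponent. If it fails, add to $\varphi$ the solution given by Theorem B for the zero measure and the boundary datum $-\varphi$.
\end{remark}

\end{document}
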